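# EARTH REGENERATION AT SMALL, LARGE AND MAXIMAL MIXING: UNIQUE OR AMBIGUOUS?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what the day and night spectra of solar neutrinos determine when no model of the Earth is assumed. All results are exact in the matter potential. If the electron neutrino is mixed in three mass states with unequal splittings, as in Nature, the night spectrum at one zenith angle fixes the whole density profile along the trajectory. For two mixed states the answer depends on the angle. At small or large mixing, a profile which is uniform in an arbitrarily thin layer at the detector is distinguished from every other profile. At maximal mixing this fails: we construct different positive profiles with identical regeneration at all energies. Except for maximal mixing of two or three states, the day spectrum fixes the oscillation parameters needed for the inversion.

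## 1 Introduction

The night-day asymmetry of solar neutrinos is now seen at about $3\sigma$ [1], and JUNO has measured the solar oscillation parameters independently of the Sun [2]. The regeneration effect can thus be turned into a probe of the Earth.

In 1999 Smirnov [3] sorted the mixing schemes into small, large and maximal. He listed the solar signatures which identify them: the distortion of the spectrum, and the night-day, zenith angle and seasonal dependences. He also stressed, following [4], that regeneration survives at maximal mixing. These signatures are approximate and presuppose the density of the Earth. The later progress can be summarized as follows.

- The regeneration factor is known analytically at low orders in $2EV/\Delta m^2$ [5], and it has been used to forecast scans of the Earth [6].
- Akhmedov, Tórtola and Valle [7], the closest earlier work, inverted the first-order formula. It holds for paths $L\ll1700$ km, and they treated longer paths approximately. Since arriving mass states distinguish a profile from its mirror image, they concluded that two flavors suffice for a unique reconstruction.
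- Exact two-flavor inversion [8] needs a phase which is not measured. The general inversion of probabilities is listed as unsolved in the review [9]. Other approaches rely on fits or on perturbation theory [10].

We consider two problems without any expansion.

1. Do the solar spectra identify the mixing scheme if the Earth is unknown?
2. Can two different Earths give the same night spectrum?

Let $n=2$ or $3$ be the number of mass states which contain $\nu_e$. Their squared masses are $\mu_1<\dots<\mu_n$, and $u_i=|U_{ei}|>0$. The schemes of [3] differ in these numbers. For instance, $u_i^2=1/n$ is the bi-maximal scheme for $n=2$ and the threefold maximal scheme for $n=3$. In the rephased mass basis
$$H=\frac{M}{2E}+V(x)\,uu^T,\qquad M={\rm diag}(\mu_i),\qquad 0\le x\le L. \tag{1}$$
The neutrino enters the Earth at $x=0$ and is detected at $x=L$. The length $L$ is fixed by the zenith angle. A *profile* is any real function $V$ of bounded variation, and profiles equal almost everywhere are identified. No symmetry or bound on $VL$ is imposed.

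As usual, propagation in the Sun is adiabatic and the mass states arrive incoherently. Let $w_i(E)$ be their fractions and $P_i(E)$ the probability of $\nu_i\to\nu_e$ in the Earth. The day and night spectra are the survival probabilities
$$D(E)=\sum_i w_iu_i^2,\qquad N(E)=\sum_i w_iP_i. \tag{2}$$
The potential $V_\odot$ at the production point has any given distribution on a bounded range of positive values.

The first problem is settled by Lemma 1 below: $D$ determines $n$, the $u_i$ and, unless $u_i^2=1/n$, the mass splittings. For given oscillation parameters the second problem has the following answers.

**Theorem 1.** *Let $n=3$ and $\mu_2-\mu_1\ne\mu_3-\mu_2$. Let $V$ and $\tilde V$ have positive surface values $V(0+)$ and $\tilde V(0+)$. If their night spectra agree on an energy interval, then $V=\tilde V$.*

**Theorem 2.** *Let $n=2$ and $u_1\neq u_2$. Let $V$ be constant on $(L-\ell,L)$ for some $\ell>0$. If the night spectrum of any profile $\tilde V$ agrees with that of $V$ on an energy interval, then $V=\tilde V$.*

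**Theorem 3.** *Let $n=2$ and $u_1=u_2$, and let $V>0$ be constant.*

*(i) For every $L\neq L_0$ close enough to $L_0=\pi/(\sqrt2V)$, some smooth positive profile $\tilde V\ne V$ has the same night spectrum at all energies.*

*(ii) Given $K$ and $\epsilon>0$, for all large enough $L$ there are at least $K$ such profiles with $|\tilde V-V|<\epsilon$.*

The measured parameters satisfy the conditions of Theorem 1 for either mass ordering. The condition of Theorem 2 holds whenever the neutrino interacts inside a homogeneous detector.

Three known ideas enter the proofs: Simon's representation of Weyl functions as Laplace transforms [11], the reflection of zeros in phase retrieval [12], and Darboux transformations [13]. The last two also underlie known ambiguities in the design of NMR pulses [14]. To our knowledge the three theorems are new.

## 2 Day and Night

### 2.1 The Sun

The eigenvalues $\zeta_1<\dots<\zeta_n$ of $M+z\,uu^T$ solve
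$$\sum_k\frac{u_k^2}{\zeta-\mu_k}=\frac1z. \tag{3}$$
They are simple, hence analytic, for all real $z$. The $\nu_e$ content of the $i$-th eigenstate is $\pi_i=d\zeta_i/dz$, and $w_i(E)=\langle\pi_i(2EV_\odot)\rangle$. Therefore $w_i$ is analytic for all real $E$, including $E\le0$.

We have $\pi_i(0)=u_i^2$. As $z\to+\infty$ the vector $\pi$ tends to $e_n=(0,\dots,1)$, and as $z\to-\infty$ it tends to $e_1=(1,\dots,0)$. The vector $w$ has the same limits as $E\to\pm\infty$. The finite limits of the eigenvalues are the zeros of the left side of (3), so $\zeta_i(+\infty)=\zeta_{i+1}(-\infty)$.

**Lemma 1.** *The day spectrum on an interval determines $n$ and the $u_i$. Unless $u_i^2=1/n$ for all $i$, it also determines the differences $\mu_i-\mu_j$.*

*Proof.* The Taylor coefficients of $D$ at $E=0$ are those of $d(z)=\sum u_i^2\pi_i(z)$ multiplied by $\langle(2V_\odot)^k\rangle>0$. So $d$ is known, together with all its branches.

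By (3), $z$ is a rational function of $\zeta$ of degree $n$. Continuation along closed paths therefore permutes the $\pi_i$ transitively, and for $n\le3$ this includes the cyclic permutations. The mean of the branches of $d$ is thus $1/n$, which gives $n$. If $d$ is constant, the limits $z\to\pm\infty$ give $u_1^2=u_n^2=1/n$, so all the $u_i^2$ equal $1/n$.

Otherwise the cyclic shifts of the nonzero vector $(u_i^2-1/n)$ span all real vectors with zero sum. The branches of $d-1/n$ then span all combinations $\sum b_i\pi_i$ with $\sum b_i=0$. A second model with the same $d$ consequently obeys $\tilde\pi-1/n=O(\pi-1/n)$, where $O$ is a constant linear map on zero-sum vectors.

The limits $z\to\pm\infty$ show that $O$ fixes $e_n-1/n$ and $e_1-1/n$. These span the zero-sum vectors, so $\tilde\pi=\pi$. Hence $\tilde u=u$, and each $\tilde\zeta_i-\zeta_i$ is constant. The constants coincide because $\zeta_i(+\infty)=\zeta_{i+1}(-\infty)$. ∎

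Put $s=i/2E$ and $f^\#(s)=\overline{f(-\bar s)}$. Let $\varphi_i(x,s)$ be the amplitude for $\nu_i$ at $x$ to be detected as $\nu_e$. Then $P_i=\varphi_i\varphi_i^\#$ at $x=0$, and this is an entire function of $s$.

**Lemma 2.** *If two profiles have the same night spectrum on an interval, then $\tilde P_i=P_i$ for every $i$ and all $s$.*

*Proof.* The identity $\sum w_i(\tilde P_i-P_i)=0$ extends analytically to all $E>0$. It then extends around $E=0$ to all $E<0$.

Suppose that $\tilde P_i-P_i=c_is^k+\dots$ near $s=0$, with not all $c_i$ zero. The limit $E\to+\infty$ gives $c_n=0$, and the limit $E\to-\infty$ gives $c_1=0$. Unitarity gives $\sum c_i=0$. Since $n\le3$, all the $c_i$ vanish, which is a contradiction. ∎

### 2.2 The Earth

Let $\Delta_i=\mu_i-\mu_1$, $a=\Delta_2$ and $\Phi(x)=\int_0^xV$. The functions $\chi_i=e^{s\mu_1(L-x)}\varphi_i$ obey
$$\chi_i'=s\Delta_i\chi_i+iVu_i\,(u\cdot\chi),\qquad\chi(L)=u. \tag{4}$$
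The $\varphi_i^\#$ obey the same equations as the $\varphi_i$ with $(\mu,V)\to(-\mu,-V)$. We call this the conjugate system. In it the order of the states is reversed.

Two integral forms of (4) are
$$\chi_i(x)=e^{-s\Delta_i(L-x)}\chi_i(L)-iu_i\int_x^Le^{-s\Delta_i(y-x)}V\,(u\cdot\chi)\,dy, \tag{5}$$
$$e^{-iu_1^2\Phi(x)}\chi_1(x)=e^{-iu_1^2\Phi(L)}\chi_1(L)-iu_1\int_x^Le^{-iu_1^2\Phi}\,V\sum_{k\ge2}u_k\chi_k\,dy. \tag{6}$$

**Lemma 3.** *If $\tilde P_i=P_i$ for $i=1$ or $i=n$, then $R_i=\tilde\varphi_i(0,s)/\varphi_i(0,s)$ is rational in $s$, and $R_iR_i^\#=1$.*

*Proof.* Iteration of (5) shows that $\chi$ is bounded for ${\rm Re}\,s\ge0$. Insert $\chi_k=[\chi_k'-iVu_k(u\cdot\chi)]/(s\Delta_k)$ in (6) and integrate by parts. This gives $\chi_1(0)=u_1e^{-iu_1^2\Phi(L)}+O(1/|s|)$ in that half-plane.

So the meromorphic function $R_1$ tends there to a limit of modulus one as $|s|\to\infty$. Since $R_1=1/R_1^\#$, it has the same limit in the other half-plane. It is therefore rational. For $i=n$ use the conjugate system. ∎

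For a Laplace transform $f(s)=\int_{[0,\infty)} e^{-st}d\nu(t)$ define
$$\|f\|=\int e^{-\gamma t}\,|d\nu(t)|,$$
where $\gamma$ is large. These functions form a Banach algebra, and $|f(s)|\le\|f\|$ for ${\rm Re}\,s\ge\gamma$. In particular $\|s^{-k}\|=\gamma^{-k}$ and $\|e^{-s\tau}\|=e^{-\gamma\tau}$.

Unless a value of $s$ is specified, $O$ and $o$ refer to this norm as $\gamma\to\infty$. Constants $C$ do not depend on $\gamma$ or $x$. We write $f\simeq g$ if $f-g=O(e^{-\gamma aL})$. The measure of $f-g$ then vanishes on $[0,aL)$.

For $j\ge2$ let $r_j(x)=\chi_j/\chi_1$, where $\chi$ solves (4) with the modified condition $\chi(L)=e_1$. It obeys
$$r_j'=s\Delta_jr_j+iVB_j,\qquad B_j=(u_j-u_1r_j)\Big(u_1+\sum_{k\ge2}u_kr_k\Big),\qquad r_j(L)=0. \tag{7}$$

**Lemma 4.** *(a) We have $r_j(x)=O(1/\gamma)$ and $\varphi_j(0)/\varphi_1(0)\simeq r_j(0)$.*

*(b) We have*
$$s\,r_j(0)=-iu_1u_jV(0+)/\Delta_j+o(1). \tag{8}$$

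*(c) For two profiles put $\delta=\tilde V-V$ and $I(\kappa)=\int_0^L|\delta|e^{-\kappa x}dx$. Then*
$$\tilde r_j(0)-r_j(0)=-iu_1u_j\int_0^L\delta(x)\,e^{-s\Delta_jx-i(u_j^2-u_1^2)\Phi(x)}dx+O\big(\gamma^{-1}I(a\gamma)\big). \tag{9}$$

The norm of the integral in (9) is exactly $I(\Delta_j\gamma)$.

*Proof.* (a) The iteration of (5) converges in the norm and gives $\chi=O(1)$. Then (5) gives
$$\|\chi_j(x)\|\le|\chi_j(L)|\,e^{-\gamma a(L-x)}+C/\gamma\qquad(j\ge2).$$
By (6), $\chi_1$ is a nonzero constant times a phase, plus $O(1/\gamma)$. It is thus invertible, and $r_j=O(1/\gamma)$.

The ratios $\varphi_j/\varphi_1$ are $O(1)$ and solve the same differential equation as the $r_j$. The differences obey a linear system with coefficients $s\Delta_j$ on the diagonal plus $O(1)$. By Gronwall's inequality they are $O(e^{-\gamma a(L-x)})$.

(b) Set $V=0$ beyond $L$ and integrate the integral form of (7) by parts. This gives
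$$r_j'(x)=-i\int_{(x,L]}e^{-s\Delta_j(y-x)}\Big[B_j\,dV+V\sum_k\frac{\partial B_j}{\partial r_k}\,r_k'\,dy\Big].$$
This Volterra equation for $r'$ has $O(1)$ coefficients, so $r'=O(1)$. Consequently
$$\|r_j'(0+)\|\le C\int_{(0,L]}e^{-\gamma ay}|dV|+C/\gamma\to0.$$
Now (7) at $x=0+$ gives (8).

(c) Let $\eta_j=\tilde r_j-r_j$ and $\rho=\sum\|\eta_j\|$. From (7) and (a),
$$\eta_j'=\big[s\Delta_j+iV(u_j^2-u_1^2)\big]\eta_j+iu_1u_j\delta+iVu_ju_k\eta_k+O\big((|\delta|+\rho)/\gamma\big).$$
Here $\eta_j(L)=0$, and $k$ is the other index $\ge2$. The term with $\eta_k$ is absent for $n=2$. Gronwall's inequality gives $\rho(x)\le Ce^{\gamma ax}I(a\gamma)$.

Integrate the equation with the square bracket treated exactly. The term $iu_1u_j\delta$ produces the integral in (9), and the last term contributes $O(I(a\gamma)/\gamma)$. It remains to bound the term with $\eta_k$. For $j=3$ it contributes at most
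$$C\int_0^L e^{-\gamma\Delta_3x}\rho\,dx\le CI(a\gamma)/\gamma,$$
because $\Delta_3>a$. For $j=2$ we use $\|\eta_3(x)\|\le C\int_x^Le^{-\gamma\Delta_3(y-x)}(|\delta|+\rho)\,dy$. Exchanging the integrations gives
$$\int_0^Le^{-\gamma ax}\|\eta_3\|\,dx\le\frac C\gamma\int_0^Le^{-\gamma ay}(|\delta|+\rho)\,dy\le\frac{C}{\gamma}\,I(a\gamma).\qquad∎$$

## 3 Small and Large

### 3.1 Three Mixed States

We prove Theorem 1. Put $b=\mu_3-\mu_2$ and $c=a+b$. We may assume $a<b$, passing to the conjugate system if necessary. This is allowed because we use only that the two surface values are nonzero and have the same sign.

All functions below are taken at $x=0$. Let $t_2\simeq\varphi_2^\#/\varphi_3^\#$ be the ratio of Lemma 4 for the conjugate system. It obeys (8) and (9) with $u_1\to u_3$, $V\to-V$, and both $\Delta_2$ and $a$ replaced by $b$.

By Lemmas 2 and 3, $R=R_3/R_1$ is rational and $|R(\infty)|=1$. The ratios $\varphi_3/\varphi_1$ and $P_2/(\varphi_1\varphi_3^\#)$ are both multiplied by $R$ when $V$ is replaced by $\tilde V$. Hence
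$$\tilde r_3\simeq R\,r_3,\qquad\tilde r_2\,\tilde t_2\simeq R\,r_2t_2. \tag{10}$$
The proof rests on the fact that the same $R$ appears in both relations.

**1). The profiles are close at the surface.** The first relation in (10) and (8) give $R(\infty)=\tilde V(0+)/V(0+)$. This number is positive and has modulus one, so $R(\infty)=1$.

Let $k\ge1$ be an integer such that $R-1$ vanishes at least to order $s^{-k}$ at infinity. Then $\tilde r_3-r_3=O(\gamma^{-k-1})$, and (9) gives
$$I(c\gamma)\le C\gamma^{-k-1}+C\gamma^{-1}I(a\gamma).$$
We start from the trivial bound $I(\gamma)\le C/\gamma$ and gain one power of $\gamma$ at each iteration. The result is
$$I(\gamma)\le C\gamma^{-k-1}. \tag{11}$$

**2). The factor $R$ equals one.** Suppose that $R=1+\beta s^{-k}+\dots$ with $\beta\ne0$. Evaluate (9) at the real point $s=\gamma$. Since $|\Phi(x)|\le Cx$, dropping the phase costs at most $C\gamma^{-1}I(\Delta_j\gamma/2)=O(\gamma^{-k-2})$. Define
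$$F(\kappa)=\frac{\kappa}{V(0+)}\int_0^L\delta\,e^{-\kappa x}dx.$$
By (11), $F(\kappa)=O(\kappa^{-k})$. Equations (8) and (9) now give, up to $o(\gamma^{-k})$,
$$\frac{\tilde r_3}{r_3}=1+F(c\gamma),\qquad\frac{\tilde r_2}{r_2}=1+F(a\gamma),\qquad\frac{\tilde t_2}{t_2}=1+F(b\gamma).$$
The first relation in (10) requires $F(\kappa)\sim\beta c^k\kappa^{-k}$. The second then requires
$$(c/a)^k+(c/b)^k=1.$$
This is impossible, since each term exceeds one. Thus $R\equiv1$, and (11) holds for every $k$.

**3). The profiles agree everywhere.** Consider
$$Z=s\,(\tilde r_2\tilde t_2-r_2t_2)=(\tilde r_2-r_2)(s\tilde t_2)+(sr_2)(\tilde t_2-t_2).$$
By (8) it belongs to the algebra, and by (10) we have $Z/s\simeq0$. Division by $s$ integrates the measure. So the measure of $Z$ also vanishes on $[0,aL)$.

By (8), $s\tilde t_2$ has an $O(1)$ inverse. Therefore the part of $\|\tilde r_2-r_2\|$ which comes from $[0,aL)$ is at most $C\|\tilde t_2-t_2\|\le CI(b\gamma)$.

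For $j=2$ the whole norm of the integral in (9) comes from this interval. It follows that $u_1u_2I(a\gamma)\le CI(b\gamma)+C\gamma^{-1}I(a\gamma)$. So for all large $\gamma$,
$$I(a\gamma)\le CI(b\gamma).$$
Iterating $m$ times gives $I(a\gamma)\le C^mI\big(a\gamma\,(b/a)^m\big)$. Choose $k$ in (11) with $(b/a)^{k+1}>C$ and let $m\to\infty$. Then $I(a\gamma)=0$, so $\delta=0$. ∎

### 3.2 Two Mixed States

With two states the second relation in (10) is lost, and the rational factor must be excluded in another way. We prove Theorem 2. Put $p=sa$ and $\cos2\theta=u_1^2-u_2^2\neq0$.

**1). The phase equation.** Let $\psi$ be the state which enters the Earth as $\nu_1$. Measure the depth $y=L-x$ from the detector. Then $e^{s\mu_1x}\psi$ solves (4) in the variable $y$, with the profile $W(y)=V(L-y)$ and the value $e_1$ at $y=L$. So $r=\psi_2/\psi_1$ is the ratio of Lemma 4 for $W$. By assumption $W$ equals a constant $V_*$ for $y<\ell$.

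Define $\vartheta(y)=O(1/\gamma)$ by
$$\frac{u_1r-u_2}{u_1+u_2r}=-\frac{u_2}{u_1}\,e^{i\vartheta}. \tag{12}$$
Then (7) becomes
$$\vartheta'=p\Lambda(\vartheta)-W,\qquad\Lambda(\vartheta)=\sin\vartheta-i\cos2\theta\,(1-\cos\vartheta). \tag{13}$$
Let $\vartheta_*$ be the small solution of $p\Lambda(\vartheta_*)=V_*$, and put $q=p\Lambda'(\vartheta_*)$. The identity $\Lambda'^2+(\Lambda+i\cos2\theta)^2=\sin^22\theta$ gives
$$q^2=p^2-2ipV_*\cos2\theta-V_*^2.$$
Thus $1/q$ is a local coordinate at $p=\infty$, and $q$ is imaginary when $p$ is imaginary.

**2). What the spectrum fixes.** At the detector, unitarity shows that the left side of (12) equals $-\varphi_2^\#\det S/\varphi_1$. Here $S$ is the evolution matrix, and $\det S=e^{-s(\mu_1+\mu_2)L-i\Phi(L)}$.

By Lemmas 2 and 3, $e^{i(\tilde\vartheta-\vartheta)}$ at $y=0$ is therefore rational and has modulus one for imaginary $s$. It tends to one at infinity. Hence there is a convergent expansion
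$$h_0\equiv\tilde\vartheta(0)-\vartheta(0)=\sum_{j\ge1}c_jq^{-j}, \tag{14}$$
which is real for imaginary $q$. So $c_j$ is real for even $j$ and imaginary for odd $j$. *For real $q$, the function ${\rm Im}\,h_0$ contains only odd powers of $1/q$.*

If $h_0\equiv0$, then $\tilde r(0)=r(0)$. Equation (9) gives $I(a\gamma)\le C\gamma^{-1}I(a\gamma)$, so $\tilde V=V$.

Suppose instead that the first nonzero coefficient is $c_{k+1}$. Then $\tilde r(0)-r(0)=O(\gamma^{-k-1})$. From now on let $\delta=\tilde W-V_*$, and define $I$ with this $\delta$.

By (9), $r(0)$ differs exponentially little from the ratio for the uniform profile $V_*$. Applying (9) to $\tilde W$ and this uniform profile gives $I(\gamma)\le C\gamma^{-k-1}$.

**3). The nonlinear term has the wrong parity.** Let $q\to+\infty$ through real values. The estimates in this step are pointwise. The difference $h(y)=\tilde\vartheta(y)-\vartheta_*$ is $O(1/q)$, and (13) gives
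$$h'=qh-\delta-qh^2\Big[\tfrac i2\cos2\theta+O(1/q)\Big]. \tag{15}$$
The function $\vartheta-\vartheta_*$ obeys the same equation with $\delta=0$ for $y<\ell$, so it is exponentially small at $y=0$. Thus $h(0)=h_0$ up to an exponentially small term.

Write $h=h_1+h_2$, where
$$h_1(y)=\int_y^L\delta(t)\,e^{-q(t-y)}dt,$$
$$h_2(y)=e^{-q(L-y)}h(L)+q\int_y^Le^{-q(t-y)}h^2\Big[\tfrac i2\cos2\theta+O(1/q)\Big]dt.$$
The function $h_1$ is real, and $|h_1|\le e^{qy/4}I(q/4)\le Ce^{qy/4}q^{-k-1}$.

Let $A=\sup|h|e^{-qy/4}$. Since $q|h|\le C$, we have $|h_2|e^{-qy/4}\le Ce^{-qL/4}+CA/q$. It follows that $A\le Cq^{-k-1}$ and $|h_2|\le Ce^{qy/4}q^{-k-2}$. Inserting these bounds in the formula for $h_2(0)$ gives
$${\rm Im}\,h_0=\tfrac12\cos2\theta\;J+O(q^{-2k-3}),\qquad J=q\int_0^Le^{-qy}h_1^2\,dy\le Cq^{-2k-2}. \tag{16}$$

We also need a lower bound on $J$. Put $\hat\delta(q)=\int_0^L\delta\,e^{-qy}dy=h_1(0)$. The bound on $h_2$ shows that $\hat\delta(q)\sim c_{k+1}q^{-k-1}$. Exchanging the integrations and using the Cauchy–Schwarz inequality gives
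$$|\hat\delta(q)-\hat\delta(2q)|=\Big|\,q\int_0^Le^{-2qy}h_1\,dy\Big|\le\sqrt{J/3}.$$
The left side is asymptotic to $(1-2^{-k-1})|c_{k+1}|q^{-k-1}$. So $J$ lies between two positive multiples of $q^{-2k-2}$.

Since $\cos2\theta\ne0$, (16) shows that the leading power of ${\rm Im}\,h_0$ is the even power $q^{-2k-2}$. This contradicts (14). ∎

## 4 Maximal

At $\cos2\theta=0$ the obstruction (16) disappears. We now show that an ambiguity appears in its place, and so prove Theorem 3.

Let $X$ and $Y$ be $\psi_1+\psi_2$ and $\psi_1-\psi_2$, multiplied by $e^{s(\mu_1+\mu_2)x/2+i\Phi(x)/2}$. This factor is a phase for real $E$. For $\Psi=(X,Y)^T$ we have
$$\Psi'={\cal A}\Psi,\qquad{\cal A}=\frac12\begin{pmatrix}-iV&p\\p&iV\end{pmatrix},\qquad\Psi(0)=\begin{pmatrix}1\\1\end{pmatrix}. \tag{17}$$
Physical energies correspond to imaginary $p$, and $P_1=1-P_2=|X(L,p)|^2/2$.

**1). The partner profile.** Let $z=\xi+i\eta$ be a zero of $X(L,p)$ with $\xi\eta\ne0$. Denote the solution at $p=z$ by $X_z(x),Y_z(x)$. Consider
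$$G(x,p)=\begin{pmatrix}p^2+g&pf\\p\bar f&p^2+\bar g\end{pmatrix}$$
and choose $f(x),g(x)$ so that $G(x,z)\Psi(x,z)=0$. This means
$$(z^2+g)X_z+zfY_z=0,\qquad(\bar z^2+g)\bar Y_z+\bar zf\bar X_z=0. \tag{18}$$
Up to a sign, the determinant of this system is $z|Y_z|^2-\bar z|X_z|^2$. Its imaginary part $\eta(|X_z|^2+|Y_z|^2)$ never vanishes. Solving (18), we define
$$f=\frac{(\bar z^2-z^2)\,X_z\bar Y_z}{z|Y_z|^2-\bar z|X_z|^2},\qquad\tilde V=V-2\,{\rm Im}f. \tag{19}$$
The profile $\tilde V$ is real, and it is smooth when $V$ is constant. Since $|\bar z^2-z^2|=4|\xi\eta|$, we have $|f|\le2|\xi|$ and
$$|\tilde V-V|\le4|\xi|. \tag{20}$$

Let $\tilde{\cal A}$ be the matrix (17) for $\tilde V$. With the choice (19), the $p^3$ and $p^2$ terms of $G'-\tilde{\cal A}G+G{\cal A}$ cancel. What remains has the form
$$\begin{pmatrix}\alpha(x)&p\beta(x)\\p\bar\beta(x)&\bar\alpha(x)\end{pmatrix}.$$
At $p=z$ this matrix annihilates $\Psi$, because $G\Psi$ vanishes identically in $x$. Hence $(\alpha,\beta)$ solves the homogeneous version of (18), and $\alpha=\beta=0$. So $G\Psi$ solves the evolution equation with the profile $\tilde V$ for every $p$.

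**2). The two ends.** At $x=0$ we have $X_z=Y_z=1$. Then $f=-(z+\bar z)$ and $g=|z|^2$, so that
$$G\Psi(0)=(p-z)(p-\bar z)\Psi(0).$$
The normalized solution for $\tilde V$ is therefore $G\Psi/[(p-z)(p-\bar z)]$.

At $x=L$ we have $X_z=0$, so $f=0$ and $g=-\bar z^2$. Thus
$$\tilde X(L,p)=\frac{p+\bar z}{p-z}\,X(L,p). \tag{21}$$
For imaginary $p$ the prefactor has modulus one. *The two profiles give the same regeneration at every energy.*

The prefactor is not identically one because $\xi\ne0$, so $\tilde V\ne V$. For the same reason, different zeros give different partners. By (20), $\tilde V$ is positive if $4|\xi|<\min V$.

**3). The zeros.** For constant $V$,
$$X(L,p)=\cosh\frac{qL}2+\frac{p-iV}q\sinh\frac{qL}2,\qquad q^2=p^2-V^2. \tag{22}$$
On the imaginary axis $p=i\omega$, put $\Omega=\sqrt{\omega^2+V^2}$. Then
$$X=\cos\frac{\Omega L}2+i\,\frac{\omega-V}\Omega\sin\frac{\Omega L}2.$$
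This vanishes only if $\omega=V$ and $\cos(VL/\sqrt2)=0$.

At $L=L_0$ there is thus a zero at $p=iV$. By Hurwitz's theorem, for nearby $L\neq L_0$ there is a zero close to $iV$, and it cannot lie on the imaginary axis. It has $\eta\neq0$ and $0<4|\xi|<V$. This proves part (i).

For part (ii) put $p=iV+\lambda/L$. As $L\to\infty$, uniformly for bounded $\lambda$,
$$X=\cosh\Big(\frac{iVL}{\sqrt2}+\frac\lambda{2\sqrt2}\Big)+O(1/L).$$
The zeros of the leading term are imaginary and equally spaced in $\lambda$. By Rouché's theorem, for large $L$ there are $K+1$ distinct zeros of $X$ within $O(1/L)$ of $iV$. At most one of them lies on the imaginary axis. By (20), the others give $K$ positive partners with $|\tilde V-V|=O(1/L)$. ∎

The lengths involved are terrestrial. For a density of 3.3 g/cm³ and an electron fraction of 0.5, $V\approx1.3\cdot10^{-13}$ eV and $L_0\approx3500$ km.

Since $f$ is real at both ends, the partners have the same density as the slab at the entry point and at the detector. The ambiguity is not the mirror symmetry of flavor oscillations, which leaves a uniform slab unchanged. It shows that the two-flavor uniqueness found at first order in [7] does not extend to the exact probability for every mixing angle.

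## 5 Summary

1. The day spectrum identifies the electron row of the mixing matrix. Unless the mixing of two or three states is maximal, it also gives the mass splittings.

2. For three mixed states with the measured parameters, the night spectrum at a single zenith angle determines the density along that trajectory. This holds for every profile of bounded variation with a positive surface density, for any path length, and to all orders in the potential.

3. For two mixed states, the profiles which are uniform near the detector are all determined, among arbitrary competitors, if and only if the mixing is not maximal. Small and large mixing behave alike. Maximal mixing admits the explicit partner profiles (19).

4. These statements concern exact spectra. The uniqueness proofs use analytic continuation, and Theorem 1 also uses the small effects of the third state. They give no error bounds at finite statistics or energy resolution. Two cases remain open: three states with exactly equal splittings, and two non-maximally mixed states with a profile that varies all the way to the detector.

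## References

1. Super-Kamiokande Collaboration, K. Abe et al., Phys. Rev. D **109**, 092001 (2024).
2. JUNO Collaboration, arXiv:2511.14593.
3. A. Yu. Smirnov, *Lepton mixing: small, large, maximal?*, hep-ph/9907296.
4. A. H. Guth, L. Randall and M. Serna, JHEP **08** (1999) 018.
5. P. C. de Holanda, W. Liao and A. Yu. Smirnov, hep-ph/0404042; A. N. Ioannisian and A. Yu. Smirnov, Phys. Rev. Lett. **93**, 241801 (2004).
6. A. N. Ioannisian, A. Yu. Smirnov and D. Wyler, arXiv:1702.06097; P. Bakhti and A. Yu. Smirnov, arXiv:2001.08030.
7. E. Kh. Akhmedov, M. A. Tórtola and J. W. F. Valle, *Geotomography with solar and supernova neutrinos*, hep-ph/0502154.
8. V. K. Ermilova, V. A. Tsarev and V. A. Chechin, Bull. Lebedev Phys. Inst. **3**, 51 (1988); see the discussion in [7].
9. W. Winter, *Neutrino tomography*, physics/0602049.
10. T. Ohlsson and W. Winter, hep-ph/0105293; T. Asaka, H. Okui and M. Yoshimoto, arXiv:1805.10793; D. Zhuridov and W. Porwoł, arXiv:2607.09591.
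11. B. Simon, Ann. Math. **150**, 1029 (1999); F. Gesztesy and A. Sakhnovich, arXiv:1903.00779.
12. A. Walther, Optica Acta **10**, 41 (1963); M. V. Klibanov and P. E. Sacks, J. Math. Phys. **33**, 3813 (1992).
13. V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).
14. D. E. Rourke and P. G. Morris, J. Magn. Reson. **99**, 118 (1992); J. F. Magland, arXiv:0903.4363.
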